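\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

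\title{Colored Tverberg partitions and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the complexity of the colored Tverberg problem: given $d+1$ color classes of $t$ points in $\R^d$, find $r$ disjoint rainbow sets whose convex hulls intersect. We prove that it is $\PPAD$-hard for every fixed $r\geq 5$ in the setting $t=r$ of B\'ar\'any and Larman, and that it remains so for all $t$ up to $(3r-5)/2$. In contrast, uncolored Tverberg partitions can be found in expected polynomial time. The hardness persists if one adds $d^{1-\varepsilon}$ colors and, for points in the unit ball, asks only that the convex hulls meet a ball of radius $1/(4\sqrt d)$. This radius is optimal up to an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tve66} states that any $(r-1)(d+1)+1$ points in $\R^d$ can be divided into $r$ sets whose convex hulls intersect. It has several elementary proofs, such as that of Roudneff \cite{Rou01}, in which one moves points between the sets so as to decrease a potential function. These proofs have algorithmic counterparts. Meunier, Mulzer, Sarrabezolles, and Stein \cite{MMSS17} showed that finding a Tverberg partition lies both in $\PLS$, the class of local search problems, and in $\PPAD$, the class of Brouwer fixed point problems. Very recently, Hajiaghayi \cite{Haj26} found an algorithm that runs in expected polynomial time.

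The colored version of the theorem, which arose in the study of halving planes \cite{BFL90}, has resisted these methods. Here one is given $d+1$ color classes of $t$ points each, and each of the $r$ sets may use at most one point of each color. B\'ar\'any and Larman \cite{BL92} conjectured that $t=r$ suffices. \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV92} proved that $t=2r-1$ suffices when $r$ is prime, and Blagojevi\'c, Matschke, and Ziegler \cite{BMZ15} proved the conjecture when $r+1$ is prime. A recent preprint of Sober\'on \cite{Sob26} proves it when $r$ is prime. All of these arguments are topological, as is the degree argument of \cite{MTW12}, and none of them gives an efficient way to find the sets. Whether the elementary and algorithmic methods for Tverberg's theorem extend to the colored setting has remained open; see \cite{BS18} for a survey and \cite{CM22} for algorithms that solve a relaxation. We show that they do not, unless standard complexity classes collapse.

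To state the results, define an \textbf{$(N,t)$-configuration} in $\R^d$ to be a collection of $N$ color classes, each a list of $t$ points. Points are labeled, so different points may have the same location. A \textbf{rainbow $r$-family} is a tuple $(A_1,\ldots,A_r)$ of pairwise disjoint nonempty sets of these points, called its \textbf{parts}, each containing at most one point from each class. Its \textbf{radius} is the least radius of a Euclidean ball that meets $\conv(A_a)$ for every $a\in[r]\coloneqq\{1,\ldots,r\}$. A rainbow $r$-family of radius zero is a \textbf{Tverberg $r$-family}. When $t\geq r$, one can distribute unused points so that every part has exactly one point of each color, so this agrees with the usual formulation.

\begin{mainthm}\label{thm:A}
Fix integers $r$ and $t$ with
\begin{equation}\label{eq:range}
r\geq 5\qquad\text{and}\qquad r\leq t\leq \frac{3r-5}{2}.
\end{equation}
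Given a $(d+1,t)$-configuration in $\R^d$ that has a Tverberg $r$-family, it is $\PPAD$-hard to find one. This holds even if all coordinates are integers of absolute value at most $8$.
\end{mainthm}

The dimension is necessarily part of the input, since otherwise there are only boundedly many families. Taking $t=r$ shows that the partitions predicted by B\'ar\'any and Larman are hard to find for every $r\geq5$. When existence is guaranteed by \cite{BMZ15}, we obtain the following statements about total search problems.

\begin{corollary}\label{cor:total}
Let $t\geq 6$ be such that $t+1$ is prime, so that every $(d+1,t)$-configuration in $\R^d$ has a Tverberg $t$-family.
\begin{enumerate}
\item It is $\PPAD$-hard to find a Tverberg family with $\lceil (2t+5)/3\rceil$ parts.
\item Finding a Tverberg $t$-family is not in $\PLS$, unless $\PPAD\subseteq\PLS$.
\end{enumerate}
\end{corollary}

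The first statement makes it hard to approximate the largest possible number of parts within any factor less than $3/2$. The second is an obstruction to proving the colored theorem in the manner of \cite{Rou01}, by efficiently computable moves that improve an efficiently computable potential.

One can also relax the problem by adding colors, or by allowing a positive radius. The second relaxation is the subject of the no-dimensional Tverberg theorems \cite{ABMT20,CM22,BP24}, whose methods give a rainbow family of radius at most $3/\sqrt d$ in polynomial time for points in the unit ball (see Proposition~\ref{prop:easy}). Our second theorem shows that this cannot be improved by more than a constant factor, even on inputs that admit radius zero.

\begin{mainthm}\label{thm:B}
Fix $r$ and $t$ as in \eqref{eq:range}, fix $0<\varepsilon<1$, and let $N=N(d)$ be any function computable in time polynomial in $d$ with $d+1\leq N\leq d+d^{1-\varepsilon}$. Given an $(N,t)$-configuration of rational points in the unit ball of $\R^d$ that has a Tverberg $r$-family, it is $\PPAD$-hard to find a rainbow $r$-family of radius at most
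\[\frac{1}{4\sqrt d}.\]
\end{mainthm}

\begin{remark}
The closest earlier hardness result is that of Meunier and Sarrabezolles \cite{MS18}, who use color classes of size two to encode complementarity, and thereby show that finding a second colorful simplex containing the origin is $\PPAD$-complete. We use the same encoding within each part. In their problem, however, the common point is prescribed. In ours it can be anywhere, and the main difficulty is to control it. To accommodate the additional colors in Theorem~\ref{thm:B}, we take many disjoint copies of one instance, a device used for consensus halving in \cite{FHSZ23}.
\end{remark}

The idea behind both theorems is to let each part of a rainbow family evaluate a piecewise linear map. We associate a color class to each coordinate, with points on both sides of the corresponding coordinate hyperplane. Because a part contains only one point of this class, the weights it assigns are the positive and negative parts of a linear function of its other weights. This function is shifted by the unknown coordinate of the common point, and if the shifts were arbitrary, the weights would carry no information.

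The shifts are controlled by the requirement that the parts be disjoint. A positive shift forces many parts to use points on the positive side, and there are too few of these to go around; the same happens for a negative shift. This counting argument applies as soon as the input of the class vanishes in enough parts, and the scarcity of points on the positive side guarantees this for every second class. It then propagates to the remaining classes, and one part is forced to encode a fixed point.

\subsection{Future directions}
The case $r=2$ is solved by linear algebra (see Remark~\ref{rem:manycolors}), so the values of $r$ for which Theorem~\ref{thm:A} leaves the tractability of the B\'ar\'any--Larman problem open are $3$ and $4$. Our argument also does not reach the value $t=2r-1$ of \cite{ZV92}. Example~\ref{ex:fail} shows where it breaks down in these cases. Finally, we prove hardness only, and we do not claim that these problems belong to $\PPAD$.

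\subsection{Outline of the paper}
Section~\ref{sec:fixed} recalls the problem from which we reduce and rephrases it in terms of approximate fixed points. Section~\ref{sec:config} contains the counting argument and the construction of the configuration. We prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:proofs}, and in Section~\ref{sec:easy} we compare them with the cases that can be solved efficiently.

\section{Circuits and fixed points}\label{sec:fixed}

For a real number $s$, write $s_+\coloneqq\max(s,0)$ and $s_-\coloneqq\max(-s,0)$. We apply these operations to vectors coordinatewise. Both are $1$-Lipschitz.

\subsection{Background on search problems}
We refer to \cite{Pap94} and \cite{JPY88} for the classes $\PPAD$ and $\PLS$. To prove that a problem is $\PPAD$-hard, it suffices to transform each instance of a $\PPAD$-complete problem, in polynomial time, into an instance that has a solution and all of whose solutions can be converted in polynomial time into solutions of the original. We reduce from the following problem.

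\begin{definition}\label{def:pure}
An instance of \textsc{Pure-Circuit} consists of a finite set $V$ of nodes and a collection of gates, such that each node is an output of exactly one gate. A \textbf{solution} is a map $\sigma\colon V\to\{0,1,\bot\}$ that satisfies every gate. There are two kinds of gates.
\begin{enumerate}[label=(G\arabic*)]
\item\label{it:nor} A $\mathsf{NOR}$ gate has inputs $u,v$ and output $w$. It requires that $\sigma(w)=1$ if $\sigma(u)=\sigma(v)=0$, and that $\sigma(w)=0$ if $\sigma(u)=1$ or $\sigma(v)=1$.
\item\label{it:purify} A $\mathsf{PURIFY}$ gate has input $u$ and outputs $v,w$. It requires that at least one of $\sigma(v),\sigma(w)$ lie in $\{0,1\}$, and that $\sigma(v)=\sigma(w)=\sigma(u)$ if $\sigma(u)\in\{0,1\}$.
\end{enumerate}
\end{definition}

\begin{thm}[\cite{DFHM24}]\label{thm:pure}
Finding a solution of an instance of \textsc{Pure-Circuit} is $\PPAD$-complete.
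\end{thm}

\subsection{The map associated to a circuit}
For the rest of the paper, fix an instance with node set $V$, and let $k\coloneqq|V|$. For each node, define an affine function of $x\in\R^V$ according to the gate of which it is an output. For a gate as in \ref{it:nor}, set
\[h_w(x)\coloneqq 4x_u+4x_v-1,\]
and for a gate as in \ref{it:purify}, set
\[h_v(x)\coloneqq 2-4x_u,\qquad h_w(x)\coloneqq 3-4x_u.\]
Writing $h_v(x)=\beta_v+\sum_{w\in V}B_{vw}x_w$, we have for every $v\in V$ that
\begin{equation}\label{eq:bounds}
|\beta_v|\leq 3,\qquad \sum_{w\in V}|B_{vw}|\leq 8,\qquad |h_v(x)|\leq 7\ \text{ for all }x\in[0,1]^V.
\end{equation}
Define a continuous map $\Phi\colon[0,1]^V\to[0,1]^V$ by
\[\Phi_v(x)\coloneqq\big(1-h_v(x)_+\big)_+.\]
Thus $\Phi_v(x)=1$ when $h_v(x)\leq0$, and $\Phi_v(x)=0$ when $h_v(x)\geq1$.

\begin{lemma}\label{lem:decode}
Let $x\in[0,1]^V$ satisfy $\|x-\Phi(x)\|_\infty\leq 1/8$. Set $\sigma(v)=0$ if $x_v\leq1/8$, set $\sigma(v)=1$ if $x_v\geq7/8$, and set $\sigma(v)=\bot$ otherwise. Then $\sigma$ is a solution.
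\end{lemma}

\begin{proof}
By hypothesis, $h_v(x)\leq0$ implies $\sigma(v)=1$, and $h_v(x)\geq1$ implies $\sigma(v)=0$.

Consider a gate as in \ref{it:nor}. If $x_u,x_v\leq1/8$, then $h_w(x)\leq0$. If $x_u\geq7/8$ or $x_v\geq7/8$, then $h_w(x)\geq1$. So the gate is satisfied.

Now consider a gate as in \ref{it:purify}. If $x_u\geq1/2$, then $h_v(x)\leq0$, and if $x_u\leq1/2$, then $h_w(x)\geq1$. In either case, one output lies in $\{0,1\}$. Moreover, $h_v(x)$ and $h_w(x)$ are both at least $1$ when $x_u\leq1/8$, and both at most $0$ when $x_u\geq7/8$. So this gate is satisfied as well.
\end{proof}

\section{The colored configuration}\label{sec:config}

Fix $r$ and $t$ satisfying \eqref{eq:range}, and set $j\coloneqq t-r+2$. Then
\begin{equation}\label{eq:j}
j\geq2\qquad\text{and}\qquad 2j+1\leq r.
\end{equation}

\subsection{A single color class}
Our basic color class consists of $j$ copies of an \textbf{upper point} and $r-2$ copies of a \textbf{lower point}, for a total of $t$. Suppose that each part $A_a$ of a rainbow $r$-family assigns nonnegative weights to its points. Let $P(a)$ and $Q(a)$ be the weights it assigns to an upper and a lower point of this class, taken to be zero if it has no such point. Since the parts are rainbow and pairwise disjoint, the pair $(P,Q)$ is admissible in the following sense.

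\begin{definition}
A pair of vectors $P,Q\in\R^r_{\geq0}$ is \textbf{admissible} if
\[\supp P\cap\supp Q=\varnothing,\qquad|\supp P|\leq j,\qquad|\supp Q|\leq r-2.\]
\end{definition}

The next lemma is the counting argument described in the introduction. We write $\one\in\R^r$ for the all-ones vector and $\one_a$ for the $a$-th standard basis vector.

\begin{lemma}\label{lem:gate}
Let $(P,Q)$ be admissible, and let $u\in\R^r$ have at most one positive entry and at most $j$ negative entries. If
\[\|P-Q-u-\theta\one\|_\infty\leq\delta\]
for some $\theta\in\R$, then $\|P-u_+\|_\infty\leq2\delta$ and $\|Q-u_-\|_\infty\leq2\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:j}, the vector $u$ has at least $r-j\geq j+1$ nonnegative entries. So there is an index $a$ with $u(a)\geq0$ and $P(a)=0$, and at this index
\[0\geq P(a)-Q(a)\geq u(a)+\theta-\delta\geq\theta-\delta.\]
Similarly, $u$ has at least $r-1$ nonpositive entries, so there is an index $b$ with $u(b)\leq0$ and $Q(b)=0$, and
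\[0\leq P(b)-Q(b)\leq u(b)+\theta+\delta\leq\theta+\delta.\]
Hence $|\theta|\leq\delta$, and so $\|P-Q-u\|_\infty\leq2\delta$. Since $P$ and $Q$ have disjoint supports, we have $P=(P-Q)_+$ and $Q=(P-Q)_-$, and the lemma follows.
\end{proof}

\begin{example}
Let $r=t=5$, so that there are two upper points and three lower points, and let $u=(3,0,0,-1,-2)$. The vector $u+\theta\one$ has at least three positive entries if $\theta>0$ and at least four negative entries if $\theta<0$. So the only admissible solution of $P-Q=u+\theta\one$ is $P=(3,0,0,0,0)$ and $Q=(0,0,0,1,2)$.
\end{example}

\begin{example}\label{ex:fail}
The lemma fails without \eqref{eq:j}. If $r=t=4$ and $u=(0,0,-1,-1)$, then
\[P=(\theta,\theta,0,0),\qquad Q=(0,0,1-\theta,1-\theta)\]
is an admissible solution for every $\theta\in[0,1]$. The same phenomenon occurs whenever $r\geq4$ and $2j\geq r$, and it is the reason for the upper bound in \eqref{eq:range}.
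\end{example}

\subsection{Definition of the configuration}
The construction depends on two integers $m,n\geq0$, which are the numbers of additional colors and of additional coordinates. Set
\[M\coloneqq(t-r+1)+mt,\qquad d\coloneqq2kM+n.\]
Let $\e_1,\ldots,\e_n$ be the first $n$ standard basis vectors of $\R^d$. Multiply each of the other $2kM$ standard basis vectors by $1/(9k)$, and name the resulting vectors $\f_{c,v}$ and $\g_{c,v}$ for $c\in[M]$ and $v\in V$. For each $c\in[M]$, define the \textbf{source}
\[\bs_c\coloneqq-\sum_{v\in V}\big(\beta_v\f_{c,v}+\g_{c,v}\big).\]

\begin{definition}\label{def:config}
The configuration $X_{m,n}$ in $\R^d$ has the following color classes.
\begin{enumerate}[label=(C\arabic*)]
\item For each $c\in[M]$ and $v\in V$, the class $F_{c,v}$ has $j$ copies of the upper point $\f_{c,v}+\g_{c,v}$ and $r-2$ copies of the lower point $-\f_{c,v}$.
\item For each $c\in[M]$ and $v\in V$, the class $G_{c,v}$ has $j$ copies of the upper point $\g_{c,v}-\sum_{w\in V}B_{wv}\f_{c,w}$ and $r-2$ copies of the lower point $-\g_{c,v}$.
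\item\label{it:idle} For each $i\in[n]$, the class $D_i$ has $\lceil t/2\rceil$ copies of $\e_i$ and $\lfloor t/2\rfloor$ copies of $-\e_i$.
\item\label{it:anchor} One class consists of $r-1$ copies of the origin and the sources $\bs_1,\ldots,\bs_{t-r+1}$.
\item The remaining $mt$ sources are divided into $m$ classes of size $t$.
\end{enumerate}
The source $\bs_c$ and the points of the classes $F_{c,v}$ and $G_{c,v}$ for $v\in V$ form the \textbf{block} $c$.
\end{definition}

This is a $(d+1+m,t)$-configuration. By \eqref{eq:bounds}, each point in a block has $\ell_1$-norm at most $(8k+1)/(9k)\leq1$, so $X_{m,n}$ lies in the unit ball.

\begin{proposition}\label{prop:exists}
The configuration $X_{m,n}$ has a Tverberg $r$-family.
\end{proposition}

\begin{proof}
By Brouwer's theorem, $\Phi$ has a fixed point $x$. Set $\alpha_v\coloneqq h_v(x)$ and $\gamma_v\coloneqq1-(\alpha_v)_+$, so that $(\gamma_v)_+=x_v$. We assign weights to some points of block $1$. The source has weight $1$. In $F_{1,v}$, one upper point has weight $(\alpha_v)_+$ and one lower point has weight $(\alpha_v)_-$. In $G_{1,v}$, one upper point has weight $(\gamma_v)_+$ and one lower point has weight $(\gamma_v)_-$.

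The set $A_1$ of points with positive weight contains at most one point of each class. In their weighted sum, the coefficients of $\f_{1,v}$ and $\g_{1,v}$ are
\[\alpha_v-\sum_{w\in V}B_{vw}x_w-\beta_v=0\qquad\text{and}\qquad\gamma_v+(\alpha_v)_+-1=0.\]
Hence $\conv(A_1)$ contains the origin. For $A_2,\ldots,A_r$, take the $r-1$ copies of the origin in \ref{it:anchor}.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We now show that every rainbow family of small radius contains an approximate fixed point of $\Phi$. Throughout this section, let $(A_1,\ldots,A_r)$ be a rainbow $r$-family in $X_{m,n}$. For each $a$, fix nonnegative weights on $A_a$ with sum $1$, and let $\bx_a$ be the corresponding convex combination. Let $\by\in\R^d$ and $\rho\geq0$ be such that
\begin{equation}\label{eq:close}
\|\bx_a-\by\|_2\leq\rho\qquad\text{for all }a\in[r].
\end{equation}
For each $c\in[M]$, let $\lambda_c$ be the weight of $\bs_c$, taken to be zero if no part contains it. Let $\delta_c$ be the largest absolute value of the coefficient of $\f_{c,v}$ or $\g_{c,v}$ in $\bx_a-\by$, over all $v\in V$ and $a\in[r]$.

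\subsection{The weights in one block}

\begin{lemma}\label{lem:block}
For every $c\in[M]$, the following hold.
\begin{enumerate}
\item\label{it:fixed} If $\lambda_c>0$, then from the weights one can compute, in polynomial time, a point $x\in[0,1]^V$ with $\|x-\Phi(x)\|_\infty\leq34\,\delta_c/\lambda_c$.
\item\label{it:mass} Each part assigns total weight at most $k(15\lambda_c+70\delta_c)$ to block $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_c$ and $\delta=\delta_c$. Let $b$ be the index of the part containing $\bs_c$, or any index if there is no such part. Let $(P_v,Q_v)$ and $(P'_v,Q'_v)$ be the admissible pairs of weights on $F_{c,v}$ and $G_{c,v}$. Let $\theta_v$ and $\theta'_v$ be the coefficients of $\f_{c,v}$ and $\g_{c,v}$ in $\by$. Reading off the coefficients of these two vectors in $\bx_1-\by,\ldots,\bx_r-\by$, we find
\begin{align}
\Big\|P_v-Q_v-\Big(\beta_v\lambda\one_b+\sum_{w\in V}B_{vw}P'_w\Big)-\theta_v\one\Big\|_\infty&\leq\delta,\label{eq:F}\\
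\big\|P'_v-Q'_v-(\lambda\one_b-P_v)-\theta'_v\one\big\|_\infty&\leq\delta.\label{eq:G}
\end{align}

We begin with \eqref{eq:G}. Since $P_v$ is nonnegative and has at most $j$ nonzero entries, the vector $\lambda\one_b-P_v$ has at most one positive entry and at most $j$ negative entries. Its positive part is $z_v\one_b$, where
\[z_v\coloneqq\big(\lambda-P_v(b)\big)_+\in[0,\lambda],\]
and its negative part is at most $P_v$ in each coordinate. Lemma~\ref{lem:gate} therefore gives
\begin{equation}\label{eq:Gout}
\|P'_v-z_v\one_b\|_\infty\leq2\delta\qquad\text{and}\qquad Q'_v(a)\leq P_v(a)+2\delta\ \text{ for all }a.
\end{equation}

Next, set $H_v\coloneqq\beta_v\lambda+\sum_wB_{vw}z_w$. By \eqref{eq:bounds} and \eqref{eq:Gout}, replacing each $P'_w$ by $z_w\one_b$ in \eqref{eq:F} changes the left-hand side by at most $16\delta$, so
\[\|P_v-Q_v-H_v\one_b-\theta_v\one\|_\infty\leq17\delta.\]
The vector $H_v\one_b$ has at most one nonzero entry, so Lemma~\ref{lem:gate} applies again and yields
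\begin{equation}\label{eq:Fout}
\|P_v-(H_v)_+\one_b\|_\infty\leq34\delta\qquad\text{and}\qquad\|Q_v-(H_v)_-\one_b\|_\infty\leq34\delta.
\end{equation}

Suppose that $\lambda>0$, and set $x\coloneqq z/\lambda\in[0,1]^V$. Then $H_v=\lambda h_v(x)$, and \eqref{eq:Fout} gives
\[\lambda\,|x_v-\Phi_v(x)|=\Big|\big(\lambda-P_v(b)\big)_+-\big(\lambda-(H_v)_+\big)_+\Big|\leq34\delta.\]
This proves (\ref{it:fixed}).

For (\ref{it:mass}), note that $|H_v|\leq7\lambda$. This follows from \eqref{eq:bounds} if $\lambda>0$, and if $\lambda=0$, then $z=0$ and $H_v=0$. A part contains at most one point of each class. By \eqref{eq:Fout}, its weight on $F_{c,v}$ is at most $7\lambda+34\delta$, and then by \eqref{eq:Gout}, its weight on $G_{c,v}$ is at most $7\lambda+36\delta$. Including the source, its weight on the block is at most $\lambda+k(14\lambda+70\delta)\leq k(15\lambda+70\delta)$.
\end{proof}

\subsection{Finding a block with a fixed point}
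Lemma~\ref{lem:block} is useful only for a block in which $\lambda_c$ is large compared with $\delta_c$. To find one, we first bound the weight on the classes in \ref{it:idle}.

\begin{lemma}\label{lem:idle}
Each part assigns total weight at most $3\rho\sqrt n$ to $D_1\cup\cdots\cup D_n$.
\end{lemma}

\begin{proof}
Let $\bar\bx_a$ and $\bar\by$ denote the projections of $\bx_a$ and $\by$ to the first $n$ coordinates. Only the points of $D_i$ have nonzero $i$-th coordinate, and each sign occurs at most $\lceil t/2\rceil\leq3r/4$ times among them. So for each $i\in[n]$, at least $r/4$ indices $a$ satisfy $(\bar\bx_a)_i\,\bar\by_i\leq0$, and for these we have $|(\bar\bx_a)_i-\bar\by_i|\geq|\bar\by_i|$. Summing squares gives
\[\frac r4\,\|\bar\by\|_2^2\leq\sum_{a=1}^r\|\bar\bx_a-\bar\by\|_2^2\leq r\rho^2.\]
Hence $\|\bar\by\|_2\leq2\rho$, and so $\|\bar\bx_a\|_2\leq3\rho$ for all $a$. Since $A_a$ contains at most one point of each $D_i$, the weight in question is $\|\bar\bx_a\|_1\leq3\rho\sqrt n$.
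\end{proof}

\begin{proposition}\label{prop:sound}
Let $K\coloneqq37350\,k^2$, and suppose that
\begin{equation}\label{eq:small}
\big(3\sqrt n+K\sqrt{rM}\big)\,\rho<1.
\end{equation}
Then a solution of the \textsc{Pure-Circuit} instance can be computed from the weights in polynomial time.
\end{proposition}

\begin{proof}
We claim that $\lambda_c>272\,\delta_c$ for some $c$. Given this, Lemma~\ref{lem:block}(\ref{it:fixed}) produces a point $x$ with $\|x-\Phi(x)\|_\infty\leq1/8$, and Lemma~\ref{lem:decode} turns it into a solution. One finds a suitable block by trying all of them.

Suppose instead that $\lambda_c\leq272\,\delta_c$ for every $c$. By Lemma~\ref{lem:block}(\ref{it:mass}), each part assigns weight at most $4150\,k\,\delta_c$ to block $c$. The vectors $\f_{c,v}$ and $\g_{c,v}$ are pairwise orthogonal of length $1/(9k)$, so \eqref{eq:close} implies
\[\sum_{c=1}^M\delta_c^2\leq(9k)^2\sum_{a=1}^r\|\bx_a-\by\|_2^2\leq(9k)^2r\rho^2.\]
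By the Cauchy--Schwarz inequality, $\sum_c\delta_c\leq9k\rho\sqrt{rM}$. Each part therefore assigns weight at most $K\rho\sqrt{rM}$ to the union of the blocks.

There are only $r-1$ copies of the origin, so some part contains none of them. All of its weight lies on the blocks and the classes $D_i$. Together with Lemma~\ref{lem:idle}, this gives $1\leq(3\sqrt n+K\sqrt{rM})\rho$, contradicting \eqref{eq:small}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Take $m=n=0$, and multiply all points of $X_{0,0}$ by $9k$. The result is a $(d+1,t)$-configuration with $d=2k(t-r+1)$, and by \eqref{eq:bounds} its coordinates are integers of absolute value at most $8$. It has the same Tverberg families as $X_{0,0}$, so it has a Tverberg $r$-family by Proposition~\ref{prop:exists}.

Given any Tverberg $r$-family, linear programming finds rational weights for which \eqref{eq:close} holds with $\rho=0$. Proposition~\ref{prop:sound} then produces a solution of the \textsc{Pure-Circuit} instance, and the theorem follows from Theorem~\ref{thm:pure}.\qed

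\begin{proof}[Proof of Corollary~\ref{cor:total}]
The integer $r=\lceil(2t+5)/3\rceil$ satisfies $5\leq r\leq t\leq(3r-5)/2$, so the first statement is a case of Theorem~\ref{thm:A}. The second follows from the case $r=t$, because $\PLS$ is closed under polynomial-time reductions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $K$ be as in Proposition~\ref{prop:sound}, and set
\[d\coloneqq(4rtK^2)^{\lceil1/\varepsilon\rceil},\qquad m\coloneqq N(d)-d-1.\]
Then $d$ is polynomial in $k$, and
\[M\leq t(m+1)\leq t\,d^{1-\varepsilon}\leq\frac{d}{4rK^2}.\]
In particular, $n\coloneqq d-2kM$ is nonnegative, and
\begin{equation}\label{eq:budget}
3\sqrt n+K\sqrt{rM}\leq\tfrac72\sqrt d.
\end{equation}
The configuration $X_{m,n}$ is an $(N,t)$-configuration of rational points in the unit ball of $\R^d$. It can be written down in polynomial time, and it has a Tverberg $r$-family by Proposition~\ref{prop:exists}.

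Suppose that we are given a rainbow $r$-family of radius at most $1/(4\sqrt d)$. The function $\max_a\|\bx_a-\by\|_2$ is convex in the weights and in $\by\in[-1,1]^d$, and its minimum is the radius of the family. Since $1/4<2/7$, the ellipsoid method \cite{GLS88} finds, in polynomial time, rational weights and a point $\by$ for which \eqref{eq:close} holds with some $\rho<2/(7\sqrt d)$. By \eqref{eq:budget}, condition \eqref{eq:small} is satisfied. Proposition~\ref{prop:sound} and Theorem~\ref{thm:pure} complete the proof.\qed

\begin{remark}
The repeated points in Definition~\ref{def:config} are not essential. If every point is moved by at most $1/(4\sqrt d)$, then any Tverberg family of the new configuration has radius at most $1/(4\sqrt d)$ in the old one. One can achieve general position by adding to the points a small multiple, of polynomial bit length, of distinct points on the moment curve. So the hardness in Corollary~\ref{cor:total} also holds for points in general position.
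\end{remark}

\section{Comparison with the tractable cases}\label{sec:easy}

We close by explaining how close Theorem~\ref{thm:B} is to the range in which efficient algorithms exist. Nothing in this section is new. The first statement is an algorithmic form of the no-dimensional colored Tverberg theorem of \cite{ABMT20}; see \cite{CM22} for algorithms and \cite{BP24} for the sharp constant and for exchange arguments of this kind. We include a proof in order to have a bound that does not depend on $r$.

\begin{proposition}\label{prop:easy}
Let $t\geq r$. Given an $(N,t)$-configuration of rational points in the unit ball, one can find a rainbow $r$-family of radius at most $\sqrt{5/N}$ in deterministic polynomial time.
\end{proposition}

\begin{proof}
For each class $i$, assign distinct points $\bp_{i,1},\ldots,\bp_{i,r}$ of that class to the $r$ parts, and let $S_a\coloneqq\sum_i\bp_{i,a}$. For $a\neq b$, write $\Delta_i\coloneqq\bp_{i,a}-\bp_{i,b}$. Exchanging these two points decreases $\sum_{a'}\|S_{a'}\|_2^2$ by
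\[2\big(\langle S_a-S_b,\Delta_i\rangle-\|\Delta_i\|_2^2\big).\]
Perform exchanges as long as some exchange gives a decrease of at least $2$. The sum is initially at most $rN^2$, so this stops after at most $rN^2/2$ steps. At that point, $\langle S_a-S_b,\Delta_i\rangle\leq\|\Delta_i\|_2^2+1\leq5$ for all $a$, $b$, and $i$. Summing over $i$ gives $\|S_a-S_b\|_2^2\leq5N$. Hence every centroid $S_a/N$ is within distance $\sqrt{5/N}$ of $S_1/N$.
\end{proof}

Thus, for $r$ and $t$ as in \eqref{eq:range} and $d+1$ colors, radius $\sqrt{5/d}$ can be attained in polynomial time, while attaining radius $1/(4\sqrt d)$ is $\PPAD$-hard.

\begin{remark}\label{rem:manycolors}
For fixed $r$, a number of colors linear in $d$ makes the exact problem tractable. This follows from Sober\'on's equal-coefficient version of the colored Tverberg theorem \cite{Sob15}. Suppose that there are $(r-1)d+1$ classes, and index $r$ points $\bp_{i,a}$ of class $i$ by $a\in\mathbb{Z}/r$. For each $i$, the $r$ vectors
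\[\big(\bp_{i,a+s}-\bp_{i,s}\big)_{a=1}^{r-1}\in\R^{(r-1)d},\qquad s\in\mathbb{Z}/r,\]
sum to zero. The colorful Carath\'eodory algorithm of \cite[Theorem 1.2]{Haj26} therefore finds, in expected polynomial time, a shift $s_i$ for each class and convex coefficients $\mu_i$ such that $\sum_i\mu_i\bp_{i,a+s_i}$ is independent of $a$. This gives a Tverberg $r$-family. When $r=2$, the number of classes is $d+1$, and one only needs a linear dependence among the vectors $\bp_{i,1}-\bp_{i,0}$.
\end{remark}

\begin{thebibliography}{MMSS17}

\bibitem[ABMT20]{ABMT20} K. Adiprasito, I. B\'ar\'any, N. H. Mustafa, and T. Terpai, \emph{Theorems of Carath\'eodory, Helly, and Tverberg without dimension}, Discrete Comput. Geom. \textbf{64} (2020).

\bibitem[BFL90]{BFL90} I. B\'ar\'any, Z. F\"uredi, and L. Lov\'asz, \emph{On the number of halving planes}, Combinatorica \textbf{10} (1990).

\bibitem[BL92]{BL92} I. B\'ar\'any and D. G. Larman, \emph{A colored version of Tverberg's theorem}, J. London Math. Soc. (2) \textbf{45} (1992).

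\bibitem[BMZ15]{BMZ15} P. V. M. Blagojevi\'c, B. Matschke, and G. M. Ziegler, \emph{Optimal bounds for the colored Tverberg problem}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[BP24]{BP24} P. Barabanshchikova and A. Polyanskii, \emph{Tight colorful no-dimensional Tverberg theorem}, preprint (2024).

\bibitem[BS18]{BS18} I. B\'ar\'any and P. Sober\'on, \emph{Tverberg's theorem is 50 years old: a survey}, Bull. Amer. Math. Soc. \textbf{55} (2018).

\bibitem[CM22]{CM22} A. Choudhary and W. Mulzer, \emph{No-dimensional Tverberg theorems and algorithms}, Discrete Comput. Geom. \textbf{68} (2022).

\bibitem[DFHM24]{DFHM24} A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos, \emph{Pure-Circuit: tight inapproximability for PPAD}, J. ACM \textbf{71} (2024).

\bibitem[FHSZ23]{FHSZ23} A. Filos-Ratsikas, A. Hollender, K. Sotiraki, and M. Zampetakis, \emph{Consensus-halving: does it ever get easier?}, SIAM J. Comput. \textbf{52} (2023).

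\bibitem[GLS88]{GLS88} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem[Haj26]{Haj26} M. Hajiaghayi, \emph{Exact Tverberg partitions and colorful Carath\'eodory in polynomial time}, arXiv:2612.17339 (2026).

\bibitem[JPY88]{JPY88} D. S. Johnson, C. H. Papadimitriou, and M. Yannakakis, \emph{How easy is local search?}, J. Comput. System Sci. \textbf{37} (1988).

\bibitem[MMSS17]{MMSS17} F. Meunier, W. Mulzer, P. Sarrabezolles, and Y. Stein, \emph{The rainbow at the end of the line: a PPAD formulation of the colorful Carath\'eodory theorem with applications}, Proc. 28th ACM--SIAM Symposium on Discrete Algorithms (2017).

\bibitem[MS18]{MS18} F. Meunier and P. Sarrabezolles, \emph{Colorful linear programming, Nash equilibrium, and pivots}, Discrete Appl. Math. \textbf{240} (2018).

\bibitem[MTW12]{MTW12} J. Matou\v{s}ek, M. Tancer, and U. Wagner, \emph{A geometric proof of the colored Tverberg theorem}, Discrete Comput. Geom. \textbf{47} (2012).

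\bibitem[Pap94]{Pap94} C. H. Papadimitriou, \emph{On the complexity of the parity argument and other inefficient proofs of existence}, J. Comput. System Sci. \textbf{48} (1994).

\bibitem[Rou01]{Rou01} J.-P. Roudneff, \emph{Partitions of points into simplices with $k$-dimensional intersection. Part I: the conic Tverberg's theorem}, European J. Combin. \textbf{22} (2001).

\bibitem[Sob15]{Sob15} P. Sober\'on, \emph{Equal coefficients and tolerance in coloured Tverberg partitions}, Combinatorica \textbf{35} (2015).

\bibitem[Sob26]{Sob26} P. Sober\'on, \emph{The topological B\'ar\'any--Larman conjecture for prime numbers}, arXiv:2609.37876 (2026).

\bibitem[Tve66]{Tve66} H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966).

\bibitem[\v{Z}V92]{ZV92} R. T. \v{Z}ivaljevi\'c and S. T. Vre\'cica, \emph{The colored Tverberg's problem and complexes of injective functions}, J. Combin. Theory Ser. A \textbf{61} (1992).

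\end{thebibliography}

\end{document}
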